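\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\tran{\mathsf{T}}
\def\one{\mathbf{1}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp concentration of regularized random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an inhomogeneous Erd\H{o}s--R\'enyi graph with maximal expected degree $d$ and maximal edge probability $p$. At the vertices of degree above $(1+\e)d$, lower the edge weights in any way that brings all degrees down to at most $(1+\e)d$. We show that with high probability the new adjacency matrix satisfies
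$$
\|A'-\E A\|\le (2+3\e)\sqrt d+C_\e\sqrt{1+\log n/\log(e/p)} .
$$
No assumption on $d$, $p$ or the structure of the model is needed. The constant $2$ is optimal, and so is the order of the second term, which is caused by small cliques. This answers two questions of Le, Levina and Vershynin. The proof combines a non-backtracking estimate valid for all $p$ with a randomized decomposition of the graph into a near-forest and a core with independent edges.
\end{abstract}

\maketitle

\section{Introduction}

A random graph concentrates when its adjacency matrix $A$ is close to $\E A$ in the spectral norm. Such bounds control eigenvalues and eigenvectors, and they underlie the analysis of spectral methods for networks. We work with the inhomogeneous Erd\H{o}s--R\'enyi model $G(n,(p_{ij}))$, in which each pair $\{i,j\}$ of distinct vertices is an edge with probability $p_{ij}$, independently of the others. Two parameters will matter:
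$$
d=\max_i\sum_j p_{ij},\qquad p=\max_{ij}p_{ij}.
$$

\subsection{Dense graphs concentrate with constant 2}

If $d\gg\log n$, then $\|A-\E A\|\le(2+o(1))\sqrt d$ with high probability, see \cite{BvH,LvHY,BBK}. The semicircle law shows that the constant $2$ cannot be lowered. For $G(n,d/n)$ with $1\le d\ll\log n$ the bound fails, because the largest degree is then much larger than $d$, see \cite{KS}.

\subsection{Sparse graphs need regularization}

U.~Feige and E.~Ofek \cite{FO} restored the order $\sqrt d$ in $G(n,d/n)$ by deleting the vertices of high degree. C.~Le, E.~Levina and R.~Vershynin \cite[Theorems 1.1 and 2.1]{LLV} proved that the edges at these vertices may instead be reweighted in an arbitrary way. If the new degrees are at most $d'$, their theorem gives
\begin{equation}\label{eq:LLV}
\|A'-\E A\|\le Cr^{3/2}\big(\sqrt{np}+\sqrt{d'}\big)
\end{equation}
with probability $1-n^{-r}$. They asked whether regularization can reach the bound $(2+o(1))\sqrt d$ of the dense case, and whether $np$ can be replaced by $d$ \cite[Sections 5.1 and 5.3]{LLV}.

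Sharper bounds are known for \emph{submatrices} of $A-\E A$. F.~Benaych-Georges, C.~Bordenave and A.~Knowles \cite{BBK} bounded the non-backtracking spectral radius of $A-\E A$ when $p/d$ is polynomially small in $n$. Together with their Ihara--Bass formula, this gives the constant $2$ for the restriction of $A-\E A$ to the low-degree vertices, and we do not claim that consequence as new. J.~Alt, R.~Ducatez and A.~Knowles \cite{ADK} obtained finer results for $G(n,d/n)$ with $d$ near $\log n$, and related bounds for block models appear in \cite{LMRW}. Wang has recently bounded degree-regularized restrictions of centered inhomogeneous Bernoulli matrices by non-backtracking methods; we know this work only from its description in \cite{ZZ}.

A general reweighting is not a restriction. The weights may depend on the whole graph, which destroys the cancellations behind the moment method.

\subsection{Every regularization attains the constant 2}

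Our main result treats arbitrary weights and all edge probabilities. Theorem~\ref{thm:formal} is its full version.

\begin{theorem}[Sharp concentration of regularized adjacency matrices]\label{thm:informal}
Let $\e\in(0,1)$. With probability at least $1-1/n$, a random graph from $G(n,(p_{ij}))$ has the following property. Lower the weights of the edges at the vertices of degree above $(1+\e)d$ in any way that makes all degrees at most $(1+\e)d$. Then the new adjacency matrix satisfies
$$
\|A'-\E A\|\le(2+3\e)\sqrt d+C\e^{-3}\sqrt{1+\frac{\log n}{\log(e/p)}}.
$$
\end{theorem}

Letting $\e\to0$ slowly, we obtain
\begin{equation}\label{eq:sharp}
\|A'-\E A\|\le(2+o(1))\sqrt d\qquad\text{if}\qquad d\gg1+\frac{\log n}{\log(e/p)}.
\end{equation}
If $p\le n^{-c}$, as in sparse stochastic block models, the only requirement is $d\to\infty$. So the first question of \cite{LLV} has a positive answer, however the weights are chosen.

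\subsection{Small cliques are the obstruction}

One would like to drop the condition in \eqref{eq:sharp}. This is impossible, even if one only asks for the bound $O(\sqrt d)$. The example is a disjoint union of small blocks, as in the work of Y.~Seginer \cite{Seg}. Dense spots that escape a degree test also appear in \cite{MWW}.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $0<p\le1/2$, let $2\le b\le\sqrt n$ be an integer, and put $d=(b-1)p$. Take $\lfloor n/b\rfloor$ independent disjoint copies of $G(b,p)$ and leave the other vertices isolated. With probability at least $1-\exp(-n^{1/4}/2)$, every reweighting of the edges at the vertices of degree above $d$ satisfies
$$
\|A'-\E A\|\ge\frac18\min\bigg(d,\sqrt{\frac{\log n}{\log(e/p)}}\bigg)-1.
$$
\end{proposition}

\begin{proof}
Let $s$ be the integer part of a quarter of the minimum. We may assume $s\ge2$. Fix a set $S$ of $s$ vertices in one block.

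A vertex of $S$ has no edge to $\lceil s/p\rceil$ prescribed vertices of the block outside $S$ with probability at least $4^{-2s}$. The number of its other neighbors outside $S$ is binomial with mean at most $d-s$, so it is at most $d-s+1$ with probability at least $1/2$. Hence $S$ is a clique all of whose vertices have degree at most $d$ with probability at least
$$
p^{s^2/2}(4^{-2s}/2)^s\ge e^{-4s^2\log(e/p)}\ge n^{-1/4}.
$$
There are at least $\sqrt n/2$ blocks, so one of them contains such a clique with the stated probability. Its edges are not reweighted. Testing on its indicator vector gives $\|A'-\E A\|\ge(s-1)/2$.
\end{proof}

The bound $\|A'-\E A\|\le(2+\e)d$ is trivial in Theorem~\ref{thm:informal}, so the last term there is optimal in order whenever it matters. This settles the second question: $np$ cannot be replaced by $d$ in general, and the threshold for doing so is $d\asymp\log n/\log(e/p)$.

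\subsection{The Laplacian}

The normalized Laplacian is $\LL(A)=I-D^{-1/2}AD^{-1/2}$, where $D$ is the diagonal matrix of row sums of $A$. It is regularized by passing to $A_\tau=A+(\tau/n)\one\one^\tran$. In \cite[Theorem 1.2]{LLV}, the bound $\|\LL(A_\tau)-\LL(\E A_\tau)\|=O(1/\sqrt\tau)$ is proved for $\tau\asymp np$. Theorem~\ref{thm:Lap} extends it to all $\tau\ge d+1+\log n/\log(e/p)$, with a polynomially small failure probability.

\subsection{Organization of the paper}

Section~\ref{s:full} gives the full version of Theorem~\ref{thm:informal} and derives it from a graph decomposition and a quadratic form bound. These are proved in Sections~\ref{s:dec} and~\ref{s:form}. Section~\ref{s:Lap} treats the Laplacian, and Section~\ref{s:questions} lists what remains open.

\section{Full version of Theorem~\ref{thm:informal}, and reduction to a graph decomposition}\label{s:full}

From now on $n\ge2$, and $d>0$ and $p\in(0,1]$ are any \emph{upper bounds} on the expected degrees and on the edge probabilities. We write $G$ for the graph, $d_i$ for its degrees, $P=\E A$ and $H=A-P$. The letters $C,c,C_0,C_1$ denote positive absolute constants. For $r\ge1$ put
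$$
L=\log(e/p),\qquad K=\sqrt{1+r\log n/L}.
$$
Since $pL\le1$, we have
\begin{equation}\label{eq:K}
K\ge1,\qquad r\log n\le K^2L,\qquad pr\log n\le K^2 .
\end{equation}
Multiplying $r$ by a constant changes $K$ by at most a constant factor. We use this without comment to add up failure probabilities.

A \emph{reweighting at} $I\subset[n]$ is a symmetric matrix $A'$ with $0\le A'_{ij}\le A_{ij}$ for all $i,j$ and $A'_{ij}=A_{ij}$ for $i,j\notin I$. We set $d'=\max_i\sum_j(A'_{ij})^2$. This is at most the largest weighted degree, so Theorem~\ref{thm:informal} follows from part (a) below.

\begin{theorem}[Sharp concentration of regularized adjacency matrices]\label{thm:formal}
Let $\e\in(0,1)$ and $r\ge1$. With probability at least $1-n^{-r}$, the following holds for all $I\subset[n]$ and all reweightings $A'$ at $I$.
\begin{enumerate}[\rm(a)]
\item If every vertex of $I$ has degree above $(1+\e)d$, then
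$$\|A'-\E A\|\le(2+\e)\sqrt{\max(d,d')}+C\e^{-3}K.$$
\item For arbitrary $I$,
$$\|A'-\E A\|\le(2+\e)\sqrt{d'}+C\sqrt d+C\e^{-3}K+2\|P_{I\times[n]}\|.$$
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \eqref{eq:LLV}]
In \cite{LLV}, $I$ is any set of at most $10n/d$ vertices, where $d=np$. Then $\|P_{I\times[n]}\|\le\sqrt{10d}$, and $K^2\le1+r\log(ed)$ for $d\ge1$. So (b) gives $3\sqrt{d'}+C\sqrt d+C\sqrt{r\log(ed)}$, which improves on \eqref{eq:LLV}. The bound in (a) cannot hold for such sets, because deleting $I$ costs at least $\|P_{I\times[n]}\|$, which can be about $\sqrt{10d}$.
\end{remark}

\begin{remark}[The constant 2 is optimal]
In $G(n,d/n)$ with $1\ll d\ll n$, a reweighting as in (a) changes $A$ by a matrix of rank $o(n)$. By the semicircle law, $\|A'-\E A\|\ge(2-o(1))\sqrt d$. If $d$ is fixed, every finite tree occurs as a component with high probability. Deleting the vertices of degree above a fixed integer $d'\ge2$ therefore leaves $\|A'-\E A\|\ge2\sqrt{d'-1}-o(1)$.
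\end{remark}

\subsection{A quadratic form bound}

The first ingredient concerns the graph before regularization.

\begin{theorem}[Quadratic form bound]\label{thm:form}
Let $\delta\in(0,1]$, and let $a_1,\dots,a_n>0$ be fixed numbers with
$$
\max_i\sum_jp_{ij}a_j^2\le1,\qquad \max_i a_i\le c\,\delta^2/K .
$$
Then, with probability at least $1-n^{-r}$, every $x\in\mathbb R^n$ satisfies
$$
|x^\tran Hx|\le(1+\delta)\sum_i\Big(\frac1{a_i}+\sum_jA_{ij}a_j\Big)x_i^2 .
$$
\end{theorem}

For constant weights and $G(n,d/n)$, inequalities of this type are in \cite{FM} and \cite[Proposition 6.1]{ADK}. The use of varying weights is modeled on F.~Lehner's formula for norms of free operators \cite{Leh}.

With $a_i=1/\sqrt d$, a typical vertex has the coefficient $\sqrt d+\sqrt d$. Raising $a_i$ makes the first summand nearly vanish. We will do this at the neighbors of the high-degree vertices, and spend the saving on the reweighted edges. The difficulty is that the weights must be independent of the edges to which the theorem is applied.

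\subsection{Graph decomposition}

We obtain this independence by looking at a small random sample of the edges. Let $T_{ij}$, for \emph{ordered} pairs $i\ne j$, be independent Bernoulli$(\e)$ variables, independent of $A$. The pair $\{i,j\}$ is \emph{tested} if $T_{ij}=1$ or $T_{ji}=1$. We write $\P_T$ and $\E_T$ when $A$ is held fixed.

For $U\subset[n]$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$. Let $G(U)$ be the graph on $U\cup N(U)$ formed by the edges that meet $U$. Put $\kappa(U)=\max_i\sum_{j\in U}p_{ij}$. The Schur test gives
\begin{equation}\label{eq:schur}
\|P_{U\times[n]}\|\le\sqrt{d\,\kappa(U)}.
\end{equation}

\begin{theorem}[Graph decomposition]\label{thm:dec}
Let $0<\e\le1/10$ and $d\ge C_0\e^{-6}K^2$. There is a set $U\subset[n]$, determined by $A$ and $T$, with the following properties. Write $N=N(U)$, and let the \emph{core} $\CC$ be the set of untested pairs that do not meet $U$.
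\begin{enumerate}[\rm(i)]
\item Given $T$, $U$ and the entries of $A$ outside $\CC$, the entries in $\CC$ are independent and have their original distributions.
\item Call $i$ \emph{missed} if $i\notin U$ and either $d_i>(1+2\e)d$ or $i$ has more than $2\e^2d$ neighbors in $N$. For every $A$,
$$\P_T\{i\text{ is missed}\}\le\phi(d_i),\qquad\text{where }\phi(s)=\exp\big(-\e^3\max(s,d)/8\big).$$
\item With probability at least $1-n^{-r}$, we have $\kappa(U)\le\e^3$ and $\kappa(N)\le\e^3d$, and each component of $G(U)$ becomes a tree after the removal of at most $\e^3d/2$ edges.
\end{enumerate}
\end{theorem}

\subsection{Deduction of Theorem~\ref{thm:formal}}

The main case is that of large $d$.

\begin{proposition}\label{prop:main}
Let $0<\e\le1/10$ and $d\ge C_0\e^{-6}K^2$. With probability at least $1-n^{-r}$, every reweighting at $I=\{i:d_i>(1+2\e)d\}$ satisfies
$$\|A'-P\|\le(2+20\e)\sqrt{\max(d,d')}.$$
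\end{proposition}

\begin{proof}
For a set $\mathcal S$ of pairs, $M_{\mathcal S}$ denotes the matrix $M$ with the entries outside $\mathcal S$ set to zero. Let $\BB$ be the set of untested pairs that meet $U$.

\medskip
{\bf Step 1. The core.} Put $t_0=\sqrt{(1+\e)d}$. Let $a_i=1/(\e t_0)$ for $i\in N$ and $a_i=1/t_0$ otherwise. These weights are determined by the conditioning in (i). If $\kappa(N)\le\e^3d$, then
$$
\sum_jp_{ij}a_j^2\le\frac{d+\e d}{t_0^2}=1,\qquad \max_ia_i\le\frac{\e^2}{\sqrt{C_0}K}.
$$
So Theorem~\ref{thm:form} with $\delta=\e$ applies conditionally to the edges in $\CC$. We obtain an event $\EE$ of probability at least $1-n^{-r-1}$ on which the conclusions of (iii) hold and, for all $x$,
\begin{equation}\label{eq:core}
|x^\tran H_\CC x|\le(1+\e)\sum_{i\notin U}\Big(\frac1{a_i}+\sum_{j\notin U}A_{ij}a_j\Big)x_i^2 .
\end{equation}
By Markov's inequality, $\P_T(\EE^c)\le1/n$ with probability at least $1-n^{-r}$ over $A$. Fix such an $A$, a reweighting $A'$ and a unit vector $x$. Only $T$ is random from now on. Put $t=\sqrt{\max(d,d')}$ and write
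\begin{equation}\label{eq:split}
(A'-P)_{\CC\cup\BB}=H_\CC+A'_\BB-P_\BB-(A-A')_\CC .
\end{equation}

{\bf Step 2. The edges that meet $U$.} Suppose $\EE$ holds. By \eqref{eq:schur}, $\|P_\BB\|\le2\|P_{U\times[n]}\|\le2\e t$.

Take a rooted spanning tree in each component of $G(U)$. The remaining edges form a block diagonal matrix whose blocks have Hilbert--Schmidt norm at most $\sqrt{\e^3d}\le\e t$. For a tree edge with parent $i$ and child $j$, use
$$2A'_{ij}|x_ix_j|\le tx_j^2+(A'_{ij})^2x_i^2/t.$$
Each vertex is a child at most once, and all edges of $G(U)$ at a vertex of $N$ lead to $U$. Since $t+d'/t\le2t$, we get
\begin{equation}\label{eq:forest}
|x^\tran A'_\BB x|\le\e t+2t\sum_{i\in U}x_i^2+\sum_{i\in N}\Big(t+\frac1t\sum_{j\in U}A_{ij}\Big)x_i^2 .
\end{equation}

{\bf Step 3. Adding the two bounds.} Since $1/t\le(1+\e)a_j$ for all $j$, the coefficient of $x_i^2$ for $i\notin U$ in the sum of \eqref{eq:core} and \eqref{eq:forest} is at most
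$$
\Big(\frac{1+\e}{a_i}+t\one_{\{i\in N\}}\Big)+(1+\e)\sum_{j=1}^nA_{ij}a_j .
$$
The first bracket is at most $(1+2\e)t$, whether or not $i\in N$. If $i$ is not missed, then $\sum_jA_{ij}a_j\le(1+4\e)d/t_0\le(1+4\e)t$. If $i$ is missed, this sum is at most $d_i$, because $a_j\le1$. Hence on $\EE$,
$$
|x^\tran(H_\CC+A'_\BB-P_\BB)x|\le(2+11\e)t+2\sum_{i\text{ missed}}d_ix_i^2 .
$$

{\bf Step 4. Averaging over the tests.} We have $\e^3s\ge\sqrt{C_0s}$ for $s\ge d$. So $s\phi(s)\le1$ for all $s\ge0$, provided $C_0$ is large. By (ii), the last term in Step 3 has expectation at most $2$.

Next, suppose $A_{ij}\ne A'_{ij}$. The endpoint of larger degree belongs to $I$, and it is missed if $\{i,j\}\in\CC$. As $\phi$ is nonincreasing, this has probability at most $\min(\phi(d_i),\phi(d_j))$. Using $2|x_ix_j|\le x_i^2+x_j^2$, we find
$$
\E_T|x^\tran(A-A')_\CC x|\le\sum_id_i\phi(d_i)x_i^2\le1 .
$$
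On $\EE^c$, we bound the norm of the matrix \eqref{eq:split} by $n$.

Finally, $\CC\cup\BB$ is the set of all untested pairs, so the left side of \eqref{eq:split} has expectation $(1-\e)^2(A'-P)$. Therefore
$$
(1-\e)^2|x^\tran(A'-P)x|\le(2+11\e)t+4\le(2+12\e)t,
$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Apply Proposition~\ref{prop:main} with $\e/20$ in place of $\e$, and with $\hat d=\max(d,C_0(20/\e)^6K^2)$ in place of $d$. Let $I_0=\{i:d_i>(1+\e/10)\hat d\}$ and $J=[n]\setminus I_0$.

To prove (b), let $A''$ agree with $A$ on $J\times J$ and with $A'$ elsewhere. This is a reweighting at $I_0$ whose squared row norms are at most $\max(d',2\hat d)$. Thus
$$\|A''-P\|\le(2+\e)\sqrt{d'}+C\sqrt{\hat d}.$$
The reweighting that deletes all edges at $I_0$ shows that $\|H_{J\times J}\|\le C\sqrt{\hat d}$. The matrix $A''-A'$ lies entrywise between $0$ and $A$, and it is supported on the pairs in $J$ that meet $I$. Hence
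$$
\|A''-A'\|\le2\|A_{(I\cap J)\times J}\|\le2\|H_{J\times J}\|+2\|P_{I\times[n]}\|,
$$
and (b) follows.

If $\hat d=d$, then (a) is contained in the proposition. Otherwise $\sqrt d\le C\e^{-3}K$, and by (b) it suffices to show that $\|P_{I\times[n]}\|\le C\e^{-3}K$. For $d\le C\e^{-3}$ this follows from $\|P\|\le d$. For larger $d$ we apply Lemma~\ref{lem:light} below with $\theta=1$ to the set of all vertices of degree at least $(1+\e)d$. Together with \eqref{eq:schur}, it gives $\|P_{I\times[n]}\|\le CK/\e$.
\end{proof}

\section{Proof of Decomposition Theorem~\ref{thm:dec}}\label{s:dec}

\subsection{Outline of the argument}

We start from the vertices whose sampled degree is too high, called seeds. We then add the vertices that have many sampled edges into $N(U)$. Being a seed has probability exponentially small in $d$, while linking two seeds by a short path gains only a power of $d$. So connected sets that are rich in seeds are small and have few cycles, as is familiar for high-degree vertices \cite{KS,ADK}. A deterministic argument then shows that the added vertices never outnumber the seeds.

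\subsection{Clusters}

In this subsection $\e,\theta\in(0,1]$ are arbitrary, and the $T_{ij}$ are Bernoulli$(\theta)$. We put $\gamma=\theta\e^2/200$ and assume that
\begin{equation}\label{eq:large}
d\ge1,\qquad e^{\gamma d}\ge(12d)^2 .
\end{equation}
A vertex $i$ is a \emph{seed} if $\sum_jT_{ij}A_{ij}\ge(1+\e)\theta d$. A nonempty set $W$ is a \emph{cluster} if $G(W)$ is connected and at least half of the vertices of $W$ are seeds. Put $z(W)=\sum_{i\in W}(d_i+2d)$.

A \emph{skeleton} is a triple $\sigma=(F,W,W_0)$, where $F$ is a rooted tree in the complete graph on $[n]$, $W_0\subset W\subset V(F)$, $|V(F)|\le2|W|$ and $|W_0|\ge|W|/2$. It is \emph{present} if $F\subset G$ and $W_0$ consists of seeds. Let $q(\sigma)=\P\{F\subset G\}$.

\begin{lemma}[Skeletons]\label{lem:skel}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $W$ is a cluster and $j$ is a vertex of $G(W)$, there is a present skeleton $(F,W,W_0)$ rooted at $j$ with $F\subset G(W)$.
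\item The sum of $q(\sigma)$ over the skeletons with a given root and $|W|=m$ is at most $e^{\gamma dm}$.
\item For skeletons $\sigma_l=(F_l,W_l,W_{0,l})$ with vertex-disjoint trees,
$$\E\prod_l\one_{\{\sigma_l\text{ is present}\}}e^{\gamma z(W_l)}\le\prod_lq(\sigma_l)e^{-2\gamma d|W_l|}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a spanning tree of $G(W)$ rooted at $j$, let $F$ be the union of the paths from $j$ to the vertices of $W$. Each vertex of $F$ outside $W$ has a child, and this child lies in $W$. So $|V(F)|\le2|W|$.

(b) There are at most $4^{v-1}$ rooted plane trees on $v$ vertices. Summing over the labels, starting at the leaves, gives a factor $d^{v-1}$ for each. There are at most $3^v$ choices of $W$ and $W_0$. The total over $v\le2m$ is at most $(12d)^{2m}$, and we apply \eqref{eq:large}.

(c) Let $F,W,W_0$ be the unions over $l$, and put $m=|W|$ and $\lambda=\e/8$. Condition on $F\subset G$. We have
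$$
\one_{\{W_0\text{ consists of seeds}\}}e^{\gamma z(W)}\le\exp\Big(\sum_{i<j}Y_{ij}-\lambda(1+\e)\theta d|W_0|+2\gamma dm\Big),
$$
where
$$Y_{ij}=A_{ij}\big(\lambda T_{ij}\one_{\{i\in W_0\}}+\lambda T_{ji}\one_{\{j\in W_0\}}+\gamma\one_{\{i\in W\}}+\gamma\one_{\{j\in W\}}\big).$$
These variables are independent and lie in $[0,\e/2]$, so $e^{Y_{ij}}\le1+(1+\e/2)Y_{ij}$. The at most $2m$ edges of $F$ contribute a factor of at most $e^m$. The other $Y_{ij}$ have total mean at most $\lambda\theta d|W_0|+\gamma dm$. So the logarithm of the conditional expectation is at most
$$
m-\tfrac12\lambda\e\theta d|W_0|+3.5\gamma dm\le m-2.75\gamma dm\le-2\gamma dm .
$$
Here we used $|W_0|\ge m/2$ and $\gamma d\ge\log144$.
\end{proof}

Call $U$ \emph{clustered} if every component of $G(U)$ meets $U$ in a cluster. For example, the set of all seeds is clustered.

\begin{lemma}[Clusters are light]\label{lem:light}
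With probability at least $1-n^{-r}$, every clustered set $U$ satisfies $\kappa(N(U))\le3K^2/\gamma$ and $\kappa(U)\le3K^2/(\gamma d)$.
\end{lemma}

\begin{proof}
Fix $i$ and put $\pi_j=p_{ij}/p\in[0,1]$, so that $\sum_j\pi_j\le d/p$. For a cluster $W$, let
$$y(W)=\sum_{j\in W\cup N(W)}\pi_j+d\sum_{j\in W}\pi_j.$$
Then $y(W)\le z(W)$, and therefore
$$
e^{\gamma y(W)}\le1+\gamma y(W)e^{\gamma z(W)}\le1+\sum_{j\in W\cup N(W)}2\gamma d\,\pi_j\,e^{\gamma z(W)}.
$$
Multiply these inequalities over the clusters $W$ that make up $U$, expand the product, and use Lemma~\ref{lem:skel}(a). This gives
$$
\exp\Big(\gamma\sum_Wy(W)\Big)\le Z:=\sum_{\mathcal S}\prod_{\sigma\in\mathcal S}2\gamma d\,\pi_{\mathrm{root}(\sigma)}\one_{\{\sigma\text{ is present}\}}e^{\gamma z(W_\sigma)},
$$
where $\mathcal S$ runs over all sets of skeletons with vertex-disjoint trees. The variable $Z$ does not depend on $U$. By Lemma~\ref{lem:skel}(b),(c) and \eqref{eq:large},
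$$
\E Z\le\exp\Big(2\gamma d\sum_j\pi_j\sum_{m\ge1}e^{-\gamma dm}\Big)\le e^{\gamma/p}.
$$
By Markov's inequality and \eqref{eq:K}, with probability at least $1-n^{-r-1}$ every clustered $U$ satisfies
$$p\sum_Wy(W)\le1+p(r+1)\log n/\gamma\le3K^2/\gamma.$$
The left side is at least $\sum_{j\in N(U)}p_{ij}+d\sum_{j\in U}p_{ij}$. A union bound over $i$ finishes the proof.
\end{proof}

The \emph{excess} of a connected graph is the number of its edges outside a spanning tree.

\begin{lemma}[Clusters are nearly trees]\label{lem:tree}
Suppose also that $d\ge CK^2/\gamma$. With probability at least $1-n^{-r}$, the graph $G(W)$ has excess at most $CK^2/\gamma$ for every cluster $W$.
\end{lemma}

\begin{proof}
Let $m_0=4r\log n/(\gamma d)$. By Lemma~\ref{lem:skel}, a cluster with more than $m_0$ vertices exists with probability at most $n\sum_{m>m_0}e^{-\gamma dm}\le n^{-r}/2$.

Fix a skeleton with $|W|=m\le m_0$, and condition on $F\subset G$. Let $\xi_0$ count the edges of $G$ inside $V(F)$ that are not in $F$. For $j\notin V(F)$, let $\xi_j$ count the neighbors of $j$ in $W$. These variables are independent. If $F\subset G(W)$, the excess of $G(W)$ is at most $\xi=\xi_0+\sum_j(\xi_j-1)_+$.

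Put $\beta=e^{L/2}$. By \eqref{eq:K}, $mp\beta\le4K^2Le^{1-L/2}/(\gamma d)\le1$. Hence $\E\beta^{\xi_0}\le e^{2m^2p\beta}\le e^{2m}$. With $\mu_j=\E\xi_j\le mp$, we also have
$$
\E\beta^{(\xi_j-1)_+}\le1+\sum_{s\ge2}\beta^{s-1}\mu_j^s/s!\le1+\mu_j .
$$
Since $\sum_j\mu_j\le md$, this gives $\E\beta^\xi\le e^{3md}$. By Lemma~\ref{lem:skel}(a),(b), the probability that some cluster of size at most $m_0$ has excess at least $g$ is at most
$$n\sum_{m\le m_0}e^{4md}\beta^{-g}\le2n\exp(4m_0d-Lg/2).$$
As $m_0d\le4K^2L/\gamma$, this is at most $n^{-r}/2$ for $g=CK^2/\gamma$.
\end{proof}

\subsection{Construction of the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Take $\theta=\e$, so that $\gamma=\e^3/200$. If $C_0$ is large, the hypotheses of Lemmas~\ref{lem:light} and~\ref{lem:tree} hold. Start with $U$ equal to the set of seeds. As long as some $i\notin U$ satisfies
\begin{equation}\label{eq:rule}
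\sum_{j\in N(U)}T_{ij}A_{ij}\ge\e^3d,
\end{equation}
add the smallest such $i$ to $U$.

\medskip
{\bf Step 1. Independence.} The procedure inspects only tested pairs and pairs that meet the current set. So for fixed $T$ and $U_*$, the event $\{U=U_*\}$ is determined by the entries of $A$ on the pairs that are tested or meet $U_*$. This proves (i).

\medskip
{\bf Step 2. Missed vertices.} Fix $A$ and $i$. Suppose first that $d_i>(1+2\e)d$. A missed vertex is not a seed, so the binomial variable $\sum_jT_{ij}A_{ij}$, of mean $\e d_i$, is below $(1-\e/2)\e d_i$. By Chernoff's inequality this has probability at most $\phi(d_i)$.

Now suppose $d_i\le(1+2\e)d$. Let $U^{(i)}$ be the output of the procedure when $i$ is never allowed to enter. It does not depend on $(T_{ij})_j$, and it equals $U$ whenever $i\notin U$. So if $i$ is missed, it has more than $2\e^2d$ neighbors in $N(U^{(i)})$, and yet \eqref{eq:rule} fails for $U^{(i)}$. Given $U^{(i)}$, the sum in \eqref{eq:rule} is then binomial with mean above $2\e^3d$. The probability is at most $e^{-\e^3d/4}\le\phi(d_i)$. This proves (ii).

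\medskip
{\bf Step 3. Seeds stay in the majority.} Assume the conclusions of Lemmas~\ref{lem:light} and~\ref{lem:tree}. For large $C_0$, every cluster then has excess at most $\e^3d/2$. We claim that at every stage, each component of $G(U)$ contains more seeds than other vertices of $U$.

This holds at the start. When $i$ is added, its new component $G(W)$ absorbs $s\ge1$ old components. So the seeds in $W$ outnumber the other vertices of $W$ by at least $s-1$, and it remains to rule out $s=1$. In that case $W$ is a cluster. The edges counted in \eqref{eq:rule} do not meet the old set $U$, so they are new, and they all end in the same old component. Hence $G(W)$ has excess at least $\e^3d-1>\e^3d/2$, a contradiction.

Thus the final set $U$ is clustered, and (iii) follows from the two lemmas.
\end{proof}

\section{Proof of the quadratic form bound}\label{s:form}

We follow the non-backtracking approach of \cite{BBK}. The new point is a count of walks that is accurate enough for every value of $p$.

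\subsection{From non-backtracking walks to quadratic forms}

Let $X$ be a real symmetric matrix with zero diagonal. Its non-backtracking matrix $B$ acts on functions of ordered pairs of distinct vertices by
$$(Bf)(i,j)=\sum_{k\ne i,j}X_{jk}f(j,k).$$
Let $\rho(B)$ be its spectral radius. The next lemma is a form of the Ihara--Bass argument in \cite[Section 4]{BBK}.

\begin{lemma}\label{lem:IB}
If $|X_{ij}|\le\alpha<1$ for all $i,j$ and $\rho(B)<1$, then for all $y$,
$$
|y^\tran Xy|\le\sum_i\Big(1+\frac1{1-\alpha}\sum_jX_{ij}^2\Big)y_i^2 .
$$
\end{lemma}

\begin{proof}
For $z\in[-1,1]$, define a symmetric matrix $M(z)$ by
$$
M_{ij}=-\frac{zX_{ij}}{1-z^2X_{ij}^2}\quad(i\ne j),\qquad M_{ii}=1+\sum_j\frac{z^2X_{ij}^2}{1-z^2X_{ij}^2}.
$$
Suppose $M(z)y=0$, and set $f(i,j)=(y_j-zX_{ij}y_i)/(1-z^2X_{ij}^2)$. Then
$$y_j=f(i,j)+zX_{ij}f(j,i),\qquad y_j=z\sum_{k\ne j}X_{jk}f(j,k).$$
Together these give $zBf=f$, so $f=0$ and $y=0$. Since $M(0)$ is the identity, continuity shows that $M(1)$ and $M(-1)$ are positive definite. Replacing $X_{ij}/(1-X_{ij}^2)$ by $X_{ij}$ changes their quadratic forms by at most $\sum_{i,j}y_i^2|X_{ij}|^3/(1-X_{ij}^2)$. It remains to note that $(s^2+s^3)/(1-s^2)=s^2/(1-s)$.
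\end{proof}

\subsection{Counting walks}

The \emph{shape} of a walk is its class under relabeling of the vertices. As in \cite{BvH}, we control shapes through the moments of a smaller homogeneous matrix. Here we also tune the sparsity of that matrix.

\begin{lemma}[Number of shapes]\label{lem:count}
Consider closed walks of length $b$ in a complete graph that visit $u$ vertices and use $k\ge1$ edges, each at least twice. They have at most $C^bk^{b/2-u+1}$ shapes.
\end{lemma}

\begin{proof}
Let $S$ be the number of shapes, let $q=e^{-b/k}\le e^{-2}$, and let $Y$ be the centered adjacency matrix of $G(2k,q)$. Its off-diagonal entries have mean zero, and for $s\ge2$,
$$\E Y_{12}^s=q(1-q)^s+(1-q)(-q)^s\ge2^{-s}q.$$
So all terms in the expansion of $\E\tr Y^b$ are nonnegative. Since $u\le k+1$, each shape has at least $2k\cdot k^{u-1}$ labelings by $[2k]$. Therefore
$$
2k\,\E\|Y\|^b\ge\E\tr Y^b\ge S\cdot2k\cdot k^{u-1}\cdot2^{-b}q^k=2k\,S\,k^{u-1}(2e)^{-b}.
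$$
A Bernoulli$(q)$ variable $\xi$ satisfies $\E\exp(\xi^2\log(1/q))\le2$. So the entries of $Y$ have sub-gaussian norm at most $C\sqrt{k/b}$. The standard bound for sub-gaussian matrices \cite[Corollary 4.4.8]{Ver} gives $\|Y\|\le C\sqrt{k/b}\,(\sqrt{2k}+s)$ with probability at least $1-4e^{-s^2}$, for all $s>0$. As $2k\le b$, integration yields $\E\|Y\|^b\le(C\sqrt k)^b$.
\end{proof}

\subsection{The moment estimate}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
Put $\alpha=\max_ia_i$ and $\eta=\delta/8$. If $\alpha\le1/n$, the claim follows from $\|H\|\le n$. So we may assume $\alpha>1/n$, which forces $\eta\ge1/n$ when $c$ is small. Let $X_{ij}=\sqrt{a_ia_j}\,H_{ij}$, let $B$ be its non-backtracking matrix, and let $\ell=\lceil C_1r\log n/\eta\rceil$. We choose $C_1$ large first, and then $c$ small.

\medskip
{\bf Step 1. Reduction to shapes.} We have $\rho(B)^{2\ell}\le\tr B^\ell(B^\ell)^\tran$. Expanding the trace gives
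$$
\E\rho(B)^{2\ell}\le n\sum_w\Big|\E\prod_{s=1}^{2\ell}X_{w_{s-1}w_s}\Big| .
$$
The sum is over closed walks $w_0,\dots,w_{2\ell}=w_0$ with $w_{s-1}\ne w_{s+1}$ for $0<s<2\ell$, $s\ne\ell$. The factor $n$ accounts for the tail of the initial ordered pair. Only walks that use each of their edges at least twice contribute.

Suppose the graph of $w$ has $v$ vertices and excess $g$, and put $m=2\ell-2(v+g-1)\ge0$. Call the vertices other than $w_0$ and $w_\ell$ ordinary. They have degree at least $2$ in this graph, so they are visited at least twice. There are at most $v-1$ of them, so
$$\prod_{s=1}^{2\ell}a_{w_s}\le\alpha^{m+2g}\prod_{j\text{ ordinary}}a_j^2.$$
Also $|\E H_{ij}^s|\le p_{ij}$ for $s\ge2$.

Fix a shape and a spanning tree of its graph, rooted at $w_0$. Bound $p_{ij}$ by $p$ on the $g$ other edges, and sum over the labels, starting at the leaves. By assumption, an ordinary vertex contributes at most $1$. Each of $w_0$ and $w_\ell$ contributes at most $n$. Thus
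\begin{equation}\label{eq:shapes}
\E\rho(B)^{2\ell}\le n^3\sum_{\text{shapes}}p^g\alpha^{m+2g}.
\end{equation}

{\bf Step 2. Shortening the chains.} Call $w_0$, $w_\ell$ and the vertices of degree at least $3$ junctions. They cut the graph into chains, and the walk always traverses a chain from end to end. If there are $J$ junctions, there are $J+g-1$ chains. Counting degrees gives $2(J+g-1)\ge3J-4$, so there are at most $3g+1$ chains.

Shorten every chain of more than three edges to three edges. We obtain a closed walk on a simple graph with $k\le9g+3$ edges and $k-g+1$ vertices. It uses every edge at least twice and has length $2k+m'$, where $0\le m'\le m$. By Lemma~\ref{lem:count}, it has at most $C^{2k+m'}k^{g+m'/2}$ possible shapes.

The original shape is recovered by choosing $s\le3g+1$ edges and subdividing them with at most $\ell$ new vertices in total. Since $\binom\ell s\le\eta^{-s}e^{\eta\ell}$, the number of ways to do this is at most
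$$\sum_{s\le3g+1}\binom ks\binom\ell s\le2^k\eta^{-3g-1}e^{\eta\ell}.$$
Also $k\le\ell$ and $\alpha^m\le\alpha^{m'}$. So a triple $(g,k,m')$ contributes to the sum in \eqref{eq:shapes} at most
\begin{equation}\label{eq:term}
C\eta^{-1}e^{\eta\ell}\,\big(Cp\alpha^2\ell/\eta^3\big)^g\,\big(C\alpha^2k\big)^{m'/2}.
\end{equation}

{\bf Step 3. Summation.} By \eqref{eq:K}, $\ell\le2C_1K^2L/\eta$. Hence $\alpha^2\ell\le c'\eta^3L$ and $\alpha^2\le c'\eta$, where $c'$ can be made arbitrarily small by the choice of $c$. Since $m'\le2\ell$ and $k\le9g+3$,
$$
(C\alpha^2k)^{m'/2}\le\exp(C\alpha^2k\ell)\le e^{Lg/2}e^{\eta\ell}.
$$
Moreover, $Cp\alpha^2\ell\eta^{-3}e^{L/2}\le Cc'Le^{1-L/2}\le1$. So \eqref{eq:term} is at most $C\eta^{-1}e^{2\eta\ell}$.

There are at most $C\ell^3\le C\eta^{-3}e^{\eta\ell}$ triples, and $\eta^{-1}\le n$. It follows that $\E\rho(B)^{2\ell}\le Cn^7e^{3\eta\ell}$. By Markov's inequality,
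$$
\P\{\rho(B)\ge e^{2\eta}\}\le Cn^7e^{-\eta\ell}\le n^{-r}/2 .
$$

{\bf Step 4. Conclusion.} Suppose $\rho(B)<e^{2\eta}$, and note that $e^{2\eta}\le1+\delta/2$. Lemma~\ref{lem:IB} for $e^{-2\eta}X$ and $y_i=x_i/\sqrt{a_i}$ gives
\begin{equation}\label{eq:almost}
|x^\tran Hx|\le\sum_i\Big(\frac{1+\delta/2}{a_i}+\frac1{1-\alpha}\sum_jH_{ij}^2a_j\Big)x_i^2 .
\end{equation}
Let $S_i=\sum_jp_{ij}a_jA_{ij}$, so that $\sum_jH_{ij}^2a_j=\sum_jA_{ij}a_j+\E S_i-2S_i$. The summands of $S_i$ are independent and lie in $[0,p\alpha]$. Hence $\E e^{-S_i/(p\alpha)}\le e^{-\E S_i/(2p\alpha)}$. With probability at least $1-n^{-r}/2$, all $i$ therefore satisfy
$$\E S_i-2S_i\le2p\alpha(r+2)\log n\le6\alpha K^2.$$
For small $c$ we have $6\alpha K^2/(1-\alpha)\le\delta/(2a_i)$ and $1/(1-\alpha)\le1+\delta$. Substituting into \eqref{eq:almost} completes the proof.
\end{proof}

\section{The regularized Laplacian}\label{s:Lap}

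\begin{theorem}[Concentration of regularized Laplacians]\label{thm:Lap}
Let $1\le r\le n/\log n$ and $\tau\ge d+K^2$. With probability at least $1-n^{-r}$,
$$\|\LL(A_\tau)-\LL(\E A_\tau)\|\le C/\sqrt\tau.$$
\end{theorem}

\begin{proof}
Let $\bar A=\E A_\tau$, $D=\diag(d_i+\tau)$, $\bar D=\E D$ and $\Delta=D^{-1/2}-\bar D^{-1/2}$. As in \cite{LLV}, we separate the deviation of the edges from that of the degrees:
$$
\|\LL(A_\tau)-\LL(\bar A)\|\le\|D^{-1/2}HD^{-1/2}\|+2\tau^{-1/2}\|\Delta\bar A\| .
$$
Theorem~\ref{thm:form} with $\delta=1$ and $a_i=c/\sqrt\tau$ bounds the first term by $C/\sqrt\tau$.

For the second term, put $Y_j=\min(\tau,(d_j-\E d_j)^2/\tau)$. Then $\Delta_{jj}^2\le Y_j/\tau^2$. The row sums of $\bar A$ are at most $2\tau$, so the Cauchy--Schwarz inequality gives
$$\|\Delta\bar A\|^2\le2\tau^{-1}\max_i\sum_j\bar A_{ij}Y_j.$$
By Bernstein's inequality, $\E e^{2cY_j}\le2$. Each edge affects only two of the $Y_j$, so Finner's inequality \cite{Fin} gives $\E\prod_jf_j(Y_j)\le\prod_j(\E f_j(Y_j)^2)^{1/2}$ for nonnegative $f_j$. Hence $\E\exp(c\sum_j\pi_jY_j)\le2^{\sum_j\pi_j}$ whenever all $\pi_j\in[0,1]$.

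Take $\pi_j=\bar A_{ij}/(p+\tau/n)$, and apply Markov's inequality and a union bound over $i$. With the required probability,
$$\max_i\sum_j\bar A_{ij}Y_j\le C\tau+C(p+\tau/n)r\log n\le C\tau.$$
Thus $\|\Delta\bar A\|\le C$.
\end{proof}

\section{Further questions}\label{s:questions}

\subsection{Arbitrary small sets of vertices?}
We prove the sharp constant for reweightings at high-degree vertices. For an arbitrary set $I$, Theorem~\ref{thm:formal}(b) has an unspecified constant in front of $\sqrt d$, because random tests cannot detect such a set. We do not know whether (a) holds for every $I$ with $\|P_{I\times[n]}\|=o(\sqrt d)$.

\subsection{The second order term?}
The factor $\e^{-3}$ is probably not optimal. What is the smallest achievable value of $\|A'-\E A\|-2\sqrt d$, and which regularization attains it?

\subsection{Regularization beyond degrees?}
The cliques in Proposition~\ref{prop:lower} could be removed by a procedure that also looks for dense spots, as in \cite{MWW}. Some condition on $d$ will still be needed. Indeed, if $b$ and $p$ are fixed and $n\to\infty$, then some block has no edges, and every reweighting has $\|A'-\E A\|\ge d$. Where is the threshold for the best possible reweighting?

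\end{document}
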